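\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\eps{\varepsilon}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Br{\mathrm{Br}}
\def\Pic{\mathrm{Pic}}
\def\Res{\mathrm{Res}}
\newcommand{\pui}[1]{#1\{\!\{\eps\}\!\}}

\title[Rationality in a family of fourfolds]{Rational and irrational quadric surface bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassett, Pirutka, and Tschinkel: among smooth complex hypersurfaces of bidegree $(2,2)$ in $\bP^2\times\bP^3$, the very general one is not stably rational, while the rational ones are dense. The first assertion is proved without resolution of singularities or Chow groups. The second is reduced to a dimension count for plane octics.
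\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that a smooth projective rational fourfold can deform to an irrational one. This was discovered by Hassett, Pirutka, and Tschinkel \cite{HPT}, using the specialization method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}.

By a {\em quadric surface bundle} over $\bP^2$ we mean a flat family of quadric surfaces $\pi:X\ra\bP^2$, with smooth generic fiber, embedded in the projectivization of a vector bundle of rank four.

\begin{theo}[{\cite[Theorem 1]{HPT}}]
\label{theo:main}
There is a smooth projective family $\phi:\cX\ra B$ of complex fourfolds, over a connected variety $B$, whose fibers $\cX_b$ are all quadric surface bundles over $\bP^2$, with the following properties:
\begin{enumerate}
\item a very general fiber is not stably rational;
\item the points $b$ with $\cX_b$ rational are dense in the Euclidean topology of $B$.
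\end{enumerate}
\end{theo}

We prove this for the same family as in \cite{HPT}, that of all smooth hypersurfaces
$$X\subset\bP^2\times\bP^3$$
of bidegree $(2,2)$.

Each assertion is simplified by changing the variety on which one works. For (1), the proof in \cite{HPT} degenerates $X$ to a singular fourfold $X_0$ carrying a quaternion class, and resolves $X_0$ explicitly. Schreieder \cite{Sch19,Sch18} showed that an unspecified resolution suffices, as the class vanishes on the exceptional divisors. The simplest account we know is that of Colliot-Th\'el\`ene \cite{CT}, who specializes R-equivalence, lifts the resulting relation to the Chow group of a resolution, and pairs it with the Brauer group. We stay on $X_0$. We assign a Brauer class to every field-valued point of $X_0$, singular or not, by extending the quaternion symbol {\em by zero} where it is undefined. This function commutes with specialization, so it is constant on chains of rational curves. Hironaka's theorem, zero-cycles, and the analysis of valuations of $\bC(X_0)$ are no longer needed.

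For (2), the proofs in \cite{HPT,Pau} follow Voisin \cite{Voi-stable} and apply Green's density criterion \cite[\S5]{CHM} to $H^4(X)$. They use Springer's theorem, the passage from integral $(2,2)$-classes to multisections, and the bigraded Jacobian ring of a toric hypersurface. The criterion is then checked by computer \cite{HPT} or by means of strong Lefschetz properties \cite{Pau}. We apply Green's argument to the discriminant double plane instead. There its hypothesis follows from the inequality $21-18\ge3$: the discriminant moves in at least $21$ directions, the relevant part of its Jacobian ideal has dimension at most $18$, and there are three periods.

Several ideas are borrowed. The fourfold $X_0$ and its symbol come from \cite{HPT}. The computation in Proposition~\ref{prop:local} condenses those of \cite[Proposition 11]{HPT} and \cite[\S3]{CT}. Extension by zero is suggested by Schreieder's vanishing theorem; related variants of his method are in \cite[\S2]{Pir} and, for R-equivalence, in \cite[\S3]{FL}. The use of R-equivalence in this setting goes back to \cite{CTP,CT}. The rationality criterion in terms of rulings is well known \cite{Has}, \cite[\S3]{HPT}. The device of killing a Brauer class on a varying surface by Green's criterion is due to Benoist \cite[\S1]{Ben}. The methods of \cite{Sch18,Pau} cover many further families, which we do not treat.

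\section{Generalities}
\label{sect:gen}

All fields in this section contain $\bC$.

Let $Y$ be a projective scheme over a field $L$. {\em R-equivalence} is the equivalence relation on $Y(L)$ generated by $h(0)\sim h(\infty)$, for $L$-morphisms $h:\bP^1_L\ra Y$.

\begin{exam}
\label{exam:stable}
Let $Y$ be a stably rational projective variety over a field $k$. Identify a dense open subset of some $Y\times\bA^m$ with an open subset $W\subset\bA^N$. Slicing by a general $Y\times\{c\}$ gives a dense open $U\subset Y$ whose inclusion factors as
$$U\ra W\ra Y.$$
For any extension $M/k$, any two points of $U(M)$ are R-equivalent in $Y(M)$. Indeed, a line through their images in $\bA^N_M$ maps rationally to $Y$, and this map extends to $\bP^1_M$.
\end{exam}

Write $\pui{L}=\bigcup_n L((\eps^{1/n}))$ for the field of Puiseux series. For a nonzero vector $a$ of Puiseux or Laurent series, let $\nu(a)$ be the least exponent that occurs and $\bar a$ its vector of coefficients. The {\em reduction} of the point $P=[a]$ of projective space is $\bar P=[\bar a]$. The next statement is known \cite{Kol,Mad}; we include a proof by Newton polygons.

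\begin{prop}
\label{prop:newton}
Let $Y\subset\bP^N$ be defined over $M=\pui{L}$ by forms with coefficients in $L[[\eps]]$, and let $Y_0\subset\bP^N_L$ be defined by these forms modulo $\eps$. Then R-equivalent points of $Y(M)$ have R-equivalent reductions in $Y_0(L)$.
\end{prop}

\begin{proof}
Write a morphism $\bP^1_M\ra Y$ as
$$h(\tau)=a_0+a_1\tau+\dots+a_n\tau^n,\qquad a_m\in M^{N+1},\quad a_0,a_n\neq0.$$
Consider the lower boundary of the convex hull of the points $(m,\nu(a_m))$ with $a_m\neq0$. Take an edge, with endpoints at $m=i$ and $m=j$, where $i<j$. There are $\rho,c\in\bQ$ such that $\nu(a_m)+\rho m\ge c$, with equality exactly on this edge. The vector $\eps^{-c}h(\eps^\rho\tau)$ satisfies the equations of $Y$ and involves no negative powers of $\eps$. Its coefficient of $\eps^0$,
$$\bar a_i\tau^i+\dots+\bar a_j\tau^j,$$
therefore defines a morphism $\bP^1_L\ra Y_0$ with $0\mapsto[\bar a_i]$ and $\infty\mapsto[\bar a_j]$. The successive edges link $[\bar a_0]$ to $[\bar a_n]$.
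\end{proof}

We use three textbook facts on Brauer groups of fields \cite[Chapter 1, \S\S6.3--6.4]{GS}. Signs may be ignored, since $-1$ is a square.
\begin{itemize}
\item The quaternion symbol $(a,b)\in\Br(L)$ is the class of the conic with diagonal form $\langle1,a,b\rangle$. It depends only on $a$ and $b$ modulo squares, and it vanishes if and only if $\langle1,a,b,ab\rangle$ is isotropic.
\item The map $\Br(\kappa)\ra\Br(\kappa((\varpi)))$ is injective, and the classes in its image have trivial residue.
\item (Faddeev) A class in $\Br(L(\tau))$ with trivial residue at every closed point of $\bP^1_L$ comes from $\Br(L)$.
\end{itemize}

\section{Quadric surface bundles}
\label{sect:quadric}

We use coordinates $(x,y,z)$ on $\bP^2$ and $(s,t,u,v)$ on $\bP^3$. Let $V\simeq\bC^{60}$ be the space of forms of bidegree $(2,2)$, viewed as symmetric $4\times4$ matrices $A$ of quadratic forms in $x,y,z$. Let $X_A$ be the corresponding hypersurface and
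$$\Delta_A=\det A\in\bC[x,y,z]_8$$
its discriminant.

If $X_A$ is smooth then $\pi:X_A\ra\bP^2$ is a quadric surface bundle. Indeed, if $A$ vanished at $p\in\bP^2$, its derivatives in two local coordinates at $p$ would be quadratic forms with a common zero in $\bP^3$, giving a singular point of $X_A$. Thus all fibers are quadric surfaces and $\pi$ is flat. The generic fiber is smooth, as the characteristic is zero.

\begin{prop}
\label{prop:disc}
There is a dense Zariski open $V^\circ\subset V$ such that for $A\in V^\circ$
\begin{itemize}
\item $\Delta_A$ defines a smooth octic curve;
\item the differential of $\det:V\ra\bC[x,y,z]_8$ at $A$ has rank at least $21$.
\end{itemize}
\end{prop}

\begin{proof}
The hypersurface $\{\det A(p)=0\}\subset V\times\bP^2$ is smooth except where $A(p)$ has rank at most two. This locus has codimension three in $V\times\bP^2$, so it does not dominate $V$. Generic smoothness gives the first condition.

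The second condition is open, so we may test it at a diagonal matrix with pairwise coprime entries $a_1,\dots,a_4$. On diagonal directions, which form a space of dimension $24$, the differential is
$$(b_1,\dots,b_4)\mapsto a_1a_2a_3a_4\sum b_i/a_i.$$
If this vanishes then $a_i$ divides $b_i$, so the $b_i/a_i$ are constants with sum zero. The kernel thus has dimension three.
\end{proof}

For $A\in V^\circ$, consider the smooth surfaces
$$T_A=\{w^2=\Delta_A\}\subset\bP(1,1,1,4),\qquad S_A=\{r^8=\Delta_A\}\subset\bP^3.$$
Setting $w=r^4$ identifies $T_A$ with $S_A/\mu_4$. By the Lefschetz hyperplane theorem $S_A$ is simply connected, so it maps onto the universal cover of $T_A$. A point of $T_A$ with $w=0$ has only one preimage in $S_A$, hence $T_A$ is simply connected too. In particular, $H^2(T_A,\bZ)$ is a lattice, and it surjects onto $H^2(T_A,\bZ/2)$.

The double plane $T_A$ parametrizes the rulings of the fibers of $\pi$. We recall this over a small ball $D\subset V^\circ$; let $\cT\ra D$ be the family of the $T_A$. Since the discriminants are smooth, all the quadrics have rank at least three. Locally on $D\times\bP^2$, a holomorphic change of basis gives them the equation $st=u^2-\Delta v^2$. Their lines are
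$$as=b(u+wv),\quad bt=a(u-wv),\qquad w^2=\Delta,\quad(a:b)\in\bP^1.$$
So the relative variety of lines $\cZ$ is a holomorphic $\bP^1$-bundle over a double cover of $D\times\bP^2$ branched along $\Delta=0$. As $D\times\bP^2$ is simply connected, the only such cover is $\cT$.

Lift the transition functions of $\cZ\ra\cT$ to $g_{ij}\in\mathrm{SL}_2(\cO)$. The signs $g_{ij}g_{jk}g_{ki}=\pm1$ define a class
$$\theta\in H^2(\cT,\bZ/2).$$
Let $\theta_A$ be its restriction to $T_A$.

\begin{prop}
\label{prop:rational}
If $\theta_A$ is the reduction modulo $2$ of an integral class of type $(1,1)$, then $X_A$ is rational.
\end{prop}

\begin{proof}
By the Lefschetz $(1,1)$ theorem, $\theta_A$ is the first Chern class modulo $2$ of a line bundle. By the Kummer sequence, its image in $H^2(T_A,\cO^\times)$ is zero. The $g_{ij}$ can thus be rescaled over $T_A$ to form a cocycle, and $\cZ|_{T_A}$ is the projectivization of a vector bundle. By GAGA it has a rational section.

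Let $K=\bC(\bP^2)$. The section is a line on the generic fiber of $\pi$, defined over $\bC(T_A)=K(\sqrt{\Delta_A})$. Its Galois conjugate lies in the other ruling, so the two lines meet in a single point, which is defined over $K$. Projecting from this point shows that the generic fiber is $K$-rational. Hence $X_A$ is rational.
\end{proof}

Irrationality will come from the following singular member of $V$.

\begin{exam}[{\cite[Example 8]{HPT}}]
\label{exam:special}
Let $X_0\subset\bP^2\times\bP^3$ be the zero locus of
$$f=yz\,s^2+xz\,t^2+xy\,u^2+F(x,y,z)\,v^2,$$
where
$$F=x^2+y^2+z^2-2(xy+xz+yz).$$
The form $f$ is invariant under simultaneous permutations of $(x,y,z)$ and $(s,t,u)$. The form $F$ is not a square, but
\begin{equation}
\label{eqn:square}
F(0,y,1)=(y-1)^2.
\end{equation}
\end{exam}

\section{Brauer classes on the special fiber}
\label{sect:brauer}

For a field $L\supset\bC$ and a point $P=(x,y,z;s,t,u,v)\in X_0(L)$, define $\alpha(P)\in\Br(L)$ by
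$$
\alpha(P)=\begin{cases}(x/z,\,y/z)&\text{if }xyz\neq0,\\ 0&\text{if }xyz=0.\end{cases}
$$
In the first case this is the class of the conic $\langle x,y,z\rangle$, so $\alpha$ is invariant under the permutations above. It is compatible with field extensions, and it vanishes on $X_0(\bC)$.

\begin{prop}
\label{prop:local}
Let $\kappa\supset\bC$ be a field and $P\in X_0(\kappa((\varpi)))$. Then $\alpha(P)$ is the image of $\alpha(\bar P)\in\Br(\kappa)$.
\end{prop}

\begin{proof}
By symmetry we may assume $z=1$ and $x,y\in\kappa[[\varpi]]$. Let $x_0,y_0$ be the constant terms. A power series with constant term $1$ is a square. So if $x_0y_0\neq0$ then $(x,y)=(x_0,y_0)$, as required.

Otherwise we may assume $x_0=0$. Then $\alpha(\bar P)=0$, and we must show that $(x,y)=0$ whenever $xy\neq0$. If $y_0=1$ then $y$ is a square. If $y_0\neq1$ then $F(x,y,1)$ is a nonzero square by \eqref{eqn:square}, and the equation $f(P)=0$ shows that $\langle y,x,xy,1\rangle$ is isotropic. In both cases $(x,y)=0$.
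\end{proof}

\begin{prop}
\label{prop:constant}
For every field $L\supset\bC$, the function $\alpha:X_0(L)\ra\Br(L)$ is constant on R-equivalence classes.
\end{prop}

\begin{proof}
Let $h:\bP^1_L\ra X_0$ be a morphism and $\beta\in\Br(L(\tau))$ the value of $\alpha$ at $h(\tau)$. The completion of $L(\tau)$ at a closed point $c$ is $L$-isomorphic to $\kappa(c)((\varpi))$. By Proposition~\ref{prop:local}, $\beta$ and $\alpha(h(c))$ have the same image in the Brauer group of this completion. Thus all residues of $\beta$ vanish, and $\beta$ comes from some $\beta_0\in\Br(L)$. For $c=0$ and $c=\infty$, injectivity of $\Br(L)\ra\Br(L((\varpi)))$ now gives $\alpha(h(c))=\beta_0$.
\end{proof}

\begin{prop}
\label{prop:irrational}
Let $k=\pui{\bC}$ and $g\in V$. If the hypersurface
$$Y=\{f+\eps g=0\}\subset\bP^2_k\times\bP^3_k$$
is smooth, then it is not stably rational over $k$.
\end{prop}

\begin{proof}
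Let $Q$ be the generic fiber of $X_0\ra\bP^2$, that is, the quadric $\langle y,x,xy,F(x,y,1)\rangle$ over $K=\bC(x,y)$. Put $L=K(Q)$ and let
$$\eta=(x,y,1;s,t,1,v)\in X_0(L)$$
be the generic point. Then $x,y,s,t$ are algebraically independent over $\bC$, and $v\neq0$.

We first check that $\alpha(\eta)\neq0$. The class $(x,y)\in\Br(K)$ is nonzero, since its residue along $x=0$ is $y$. For any smooth projective geometrically integral variety $Q$, the kernel of $\Br(K)\ra\Br(K(Q))$ is the quotient of the Galois invariants of $\Pic(Q_{\bar K})$ by $\Pic(Q)$ \cite[Chapter 5]{CTS}. Here the Galois group exchanges the two rulings, because $F$ is not a square. The invariants are thus generated by the hyperplane class, and the kernel is zero.

Next we lift $\eta$ to $Y$. Keep $x,y,s,t$ fixed and solve $f+\eps g=0$ for the last coordinate. As $v$ is a simple root modulo $\eps$, Hensel's lemma gives a point $P\in Y(\pui{L})$ with $\bar P=\eta$. The elements $x,y,s,t$ remain algebraically independent over $k$, as one sees by expanding a relation in powers of $\eps$. Since $\dim Y=4$, the point $P$ lies in every dense open subset of the $k$-variety $Y$.

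Suppose that $Y$ is stably rational, and take $U\subset Y$ as in Example~\ref{exam:stable}. The field $k$ is algebraically closed, so there is a point $P'\in U(k)$. Then $P$ and $P'$ are R-equivalent over $\pui{L}$. By Proposition~\ref{prop:newton}, applied in the Segre embedding, $\eta$ is R-equivalent in $X_0(L)$ to the reduction of $P'$, which lies in $X_0(\bC)$. Proposition~\ref{prop:constant} gives $\alpha(\eta)=0$, a contradiction.
\end{proof}

\section{Hodge classes on the double plane}
\label{sect:hodge}

We recall the theorem of Griffiths \cite{Gri}, \cite[\S6.1]{Voi-book} for a smooth octic surface $\{\Phi=0\}\subset\bP^3$. Let $\Omega$ be a generator of $H^0(\bP^3,\Omega^3_{\bP^3}(4))$.
\begin{itemize}
\item The map $G\mapsto\Res(G\Omega/\Phi)$ identifies quartic forms with $H^{2,0}$.
\item If $G$ has degree $12$ then $\Res(G\Omega/\Phi^2)\in H^{2,0}\oplus H^{1,1}$. Its $(1,1)$-part vanishes if and only if $G$ lies in the ideal generated by the partial derivatives of $\Phi$.
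\end{itemize}

Fix $A_0\in V^\circ$ and a small ball $D\subset V^\circ$ around it. The inclusions $T_A\subset\cT$ are homotopy equivalences. They identify all the groups $H^2(T_A,\bZ)$ with one lattice $\Lambda$, and all the classes $\theta_A$ with $\theta\in\Lambda/2\Lambda$.

The Hodge structure $H^2(T_A,\bC)$ is the $\mu_4$-invariant part of $H^2(S_A,\bC)$. As $\mu_4$ acts on $\Omega$ and on $r$ by the same character, $H^{2,0}(T_A)$ consists of the classes
$$\omega_\ell(A)=\Res\frac{r^3\ell\,\Omega}{r^8-\Delta_A},\qquad\ell\in\bC[x,y,z]_1.$$
Each $\omega_\ell$ is a holomorphic map $D\ra\Lambda\otimes\bC$. Its derivative at $A_0$ in the direction $E\in V$ is
\begin{equation}
\label{eqn:derivative}
\partial_E\omega_\ell=\Res\frac{r^3\ell\,(\partial_E\Delta)\,\Omega}{(r^8-\Delta_{A_0})^2}.
\end{equation}
Using the intersection form, define
$$p:D\times(\Lambda\otimes\bR)\ra\bC^3,\qquad p(A,\gamma)=\big(\gamma\cdot\omega_\ell(A)\big)_{\ell=x,y,z}.$$
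A real class $\gamma$ has type $(1,1)$ on $T_A$ exactly when $p(A,\gamma)=0$.

\begin{prop}
\label{prop:count}
There is a real class $\lambda\in H^{1,1}(T_{A_0})$ such that $A\mapsto p(A,\lambda)$ is a submersion at $A_0$.
\end{prop}

\begin{proof}
Put $H=H^{1,1}(T_{A_0})$. For $\ell\neq0$, let $N_\ell\subset H$ be the space of $(1,1)$-parts of the classes $\partial_E\omega_\ell$, for $E\in V$. By \eqref{eqn:derivative} and the theorem of Griffiths, such a part vanishes only if $\ell\,\partial_E\Delta$ lies in the ideal of $\bC[x,y,z]$ generated by the partials of $\Delta_{A_0}$. These are three forms of degree seven, so the degree-nine piece of the ideal has dimension at most $3\cdot6=18$. By Proposition~\ref{prop:disc}, the forms $\ell\,\partial_E\Delta$ fill a space of dimension at least $21$. Therefore
$$\dim N_\ell\ge21-18=3.$$

The intersection form is nondegenerate on $H$, so the variety
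$$\{([\ell],\lambda)\in\bP^2\times H:\ \lambda\cdot N_\ell=0\}$$
has dimension at most $2+(\dim H-3)<\dim H$. Real classes are Zariski dense in $H$, so some real $\lambda$ lies outside its projection. For this $\lambda$ and every $\ell\neq0$, the linear form $E\mapsto\lambda\cdot\partial_E\omega_\ell$ is nonzero. In other words, the three components of $p(\,\cdot\,,\lambda)$ have linearly independent differentials at $A_0$.
\end{proof}

\begin{prop}
\label{prop:dense}
The $A\in V$ for which $X_A$ is rational are dense in the Euclidean topology.
\end{prop}

\begin{proof}
Since $V^\circ$ is dense and $D$ is an arbitrary small ball in it, we need only find one such $A$ in $D$. Take $\lambda$ as in Proposition~\ref{prop:count}, so that $p(A_0,\lambda)=0$. By the implicit function theorem, for every real class $\gamma$ close to $\lambda$ there is an $A\in D$ with $p(A,\gamma)=0$.

Choose $\gamma_0\in\Lambda$ lifting $\theta$. For large $n$, the set $\frac1n(\gamma_0+2\Lambda)$ contains such a class $\gamma$. Then $n\gamma$ is an integral class of type $(1,1)$ on $T_A$ reducing to $\theta_A$. By Proposition~\ref{prop:rational}, $X_A$ is rational.
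\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

Let $B\subset\bP(V)=\bP^{59}$ be the Zariski open set of smooth hypersurfaces and $\phi:\cX\ra B$ the universal family. The base is nonempty by Bertini's theorem, and it is connected. We saw in Section~\ref{sect:quadric} that every fiber is a quadric surface bundle over $\bP^2$.

\begin{enumerate}
\item Let $b\in B$ lie outside the countably many hypersurfaces of $\bP^{59}$ defined over $\bQ$. After scaling, $\cX_b$ has an equation $g$ whose coefficients $g_1,\dots,g_{60}$ are algebraically independent over $\bQ$. The coefficients $f_i$ of $f$ are integers, so the elements $f_i+\eps g_i$ of $k=\pui{\bC}$ are also algebraically independent over $\bQ$. Both $\bC$ and $k$ are algebraically closed and have the cardinality of the continuum. Hence there is a field isomorphism $\bC\simeq k$ with
$$g_i\mapsto f_i+\eps g_i.$$
It carries $\cX_b$ to the hypersurface $Y$ of Proposition~\ref{prop:irrational}. Thus $\cX_b$ is not stably rational.
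\item By Proposition~\ref{prop:dense}, rational hypersurfaces are dense in $\bP(V)$, and therefore in its open subset $B$. \qed
\end{enumerate}

\end{document}
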